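\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mp}{\textup{(M2$^+$)}}
\renewcommand{\phi}{\varphi}

\title[Almost additive functions: exact range and exact rate]
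{The Glivenko--Cantelli theorem for almost additive functions:
exact range and exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stationary random fields for which the Glivenko--Cantelli
theorem for monotone, almost additive functions holds, on $\Z^d$ and on
countable amenable groups. They are the ergodic fields whose marginals put no
continuous mass on antichains. For i.i.d.\ fields on $\Z^d$, and for a class of
finitely dependent ones, we find the worst case error on a cube of side $n$ up
to a factor $1+o(1)$. It has order $(\log n)^{-1/d}$ for finitely many colors
and order $(\log\log n/\log n)^{1/d}$ for atomless colors. For the eigenvalue
counting functions of the i.i.d.\ Anderson model in dimension $d\ge3$ we lower
the error bound from order $n^{-1/2}$ to order $n^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

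The Glivenko--Cantelli theorem is well understood in two respects. Uniform
convergence of empirical distribution functions holds for every ergodic
sequence, and for $n$ independent samples the error has order $n^{-1/2}$. Many
quantities in statistical physics, such as eigenvalue and cluster counting
functions, resemble empirical distribution functions but are additive only up to
a boundary term. We ask the same two questions about them. For which random
fields do they converge uniformly, and how fast?

For finitely many colors, uniform ergodic theorems for almost additive functions
were proved in \cite{LMV,PS}. Schumacher, Schwarzenberger and Veseli\'c
\cite[Theorem~2.6]{SSV17} allowed real colors on $\Z^d$, for functions which are
monotone in the colors. They assume that the field is independent at a distance
and that its marginals have densities with respect to product measures. In
\cite{SSV18} they passed to finitely generated amenable groups under the same
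assumptions. The error estimates in both papers involve unspecified constants
which depend on an auxiliary scale, so they give no rate in terms of the side
length $n$. More is known for eigenvalue counting functions. Uniform convergence
holds under ergodicity alone \cite{LV}, and K\"amper, Schumacher,
Schwarzenberger and Veseli\'c \cite{KSSV} recently obtained an explicit error of
order $n^{-1/2}$ for $d\ge3$. They single out this order as the bottleneck of
their method.

Our first result, Theorem~\ref{thm:range}, replaces the hypotheses of
\cite[Theorem~2.6]{SSV17} by a necessary and sufficient condition. Independence
at a distance is weakened to ergodicity, and the existence of densities to a
condition on antichains. Our second result, Theorem~\ref{thm:rate}, gives the
rate with its sharp constant. For example, let the colors be i.i.d.\ with
Shannon entropy $H\in(0,\infty)$, and let the boundary term be $D$ times the
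number of boundary edges. Then the worst case error is almost surely
\[
  (1+o(1))\,4dD\Bigl(\frac{H}{d\log n}\Bigr)^{1/d}.
\]
For atomless colors, $H$ has to be replaced by $d^{-1}\log\log n$. A single
function attains this error. Under the hypotheses of \cite{SSV17} alone, the
convergence can be arbitrarily slow (Proposition~\ref{prop:slow}). Functions
which are monotone in their real argument converge much faster, and
Theorem~\ref{thm:df} improves the order of the error in \cite{KSSV} in every
dimension.

Several ingredients come from earlier work. The reduction to empirical measures
follows \cite{LMV,SSV17}, and on groups we use the tilings of Downarowicz,
Huczek and Zhang \cite{DHZ}. The antichain condition is, for one fixed order,
the one found by DeHardt and Wright \cite{DeH,Wr} for i.i.d.\ vectors. Treating
ergodic samples by finite approximation is also a known idea, see
\cite{DeH,AN}. The block size up to which an empirical measure is accurate was
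found for finite alphabets by Marton and Shields \cite{MS} and by Steif
\cite{St}. For the lower bound we construct almost additive functions as ground
state energies of a pattern matching problem. This is a lattice relative of
parsing one string into substrings of another, as in \cite{WZ,ZM}.

Section~\ref{sec:results} states the main results and Section~\ref{sec:idea}
explains the constant $4dD$. Sections~\ref{sec:geom}--\ref{sec:range} prove
Theorem~\ref{thm:range}, and Sections~\ref{sec:upper} and~\ref{sec:lower} prove
Theorem~\ref{thm:rate}. Counting functions are treated in
Section~\ref{sec:counting} and examples of measures in Appendix~\ref{app}.

\section{Notation and main results}\label{sec:results}

We work in two geometric settings. In the \emph{lattice case}, $G=\Z^d$ and
$\Lambda_n=\{0,\dots,n-1\}^d$. Distances are taken in the $\ell^1$-norm, and
$\partial\Lambda$ is the set of nearest neighbor edges with exactly one endpoint
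in $\Lambda$. Thus $|\partial\Lambda_n|=2dn^{d-1}$. In the \emph{group case},
$G$ is a countably infinite amenable group and $(\Lambda_n)$ is a tempered
F\o lner sequence. This means that
$|z\Lambda_n\triangle\Lambda_n|=o(|\Lambda_n|)$ for all $z\in G$ and
$|\bigcup_{k<n}\Lambda_k^{-1}\Lambda_n|=O(|\Lambda_n|)$. When both cases are
treated together, we write $G$ multiplicatively.

Let $\cF$ be the family of non-empty finite subsets of $G$. Fix a set of colors
$\cA\subseteq\R$ and equip $\Omega=\cA^G$ with the product $\sigma$-algebra, the
coordinatewise order, and the translations $(\tau_z\omega)_y=\omega_{yz}$. For a
probability measure $\PP$ on $\Omega$, let $\PP_\Lambda$ be the law of
$\omega_\Lambda=(\omega_z)_{z\in\Lambda}$, viewed as a Borel measure on
$\R^\Lambda$. An \emph{antichain} is a set in which no two distinct points are
comparable. The \emph{continuous part} $\nu_{\mathrm c}$ of a measure $\nu$ is
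obtained by removing its atoms.

\begin{Definition}
We consider the following conditions on $\PP$, the last two only on the lattice.
\begin{itemize}
\item[(M1)] $\PP$ is translation invariant. We then write $\mu$ for the law of a
 single color.
\item[(W)] For each $\Lambda\in\cF$, the continuous part of $\PP_\Lambda$
 vanishes on all Borel antichains of $\R^\Lambda$.
\item[(M2)] Each $\PP_\Lambda$ is absolutely continuous with respect to a
 product of $\sigma$-finite measures on~$\R$.
\item[\Mp] There is $C\ge1$ such that
 $\PP(\omega_0\in B\mid(\omega_z)_{z\ne0})\le C\mu(B)$ almost surely, for each
 Borel set $B$.
\item[(M3)] There is $r\in\N_0$ such that the restrictions of $\omega$ to sets
 with pairwise distances larger than $r$ are independent.
\end{itemize}
\end{Definition}

\begin{Remark}\label{rem:conditions}
The setting of \cite{SSV17} is (M1)--(M3). Conditions (M1) and (M3) imply
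mixing, hence ergodicity. Under (M1) we have
\Mp${}\Rightarrow{}$(M2)${}\Rightarrow{}$(W). Indeed, \Mp{} gives
$\PP_\Lambda\le C^{|\Lambda|}\mu^{\otimes\Lambda}$. For the second implication,
cf.\ \cite[Theorem~5.5]{SSV17}, split each factor into its atomic and continuous
parts. An antichain meets each axis-parallel line at most once, so it is null
for every product with an atomless factor. The remaining product lives on a
countable set.

Condition \Mp{} holds for all i.i.d.\ fields. It also holds whenever $\cA$ is
finite, with $1/C$ the smallest mass of an atom of $\mu$.
\end{Remark}

Let $\B$ be the Banach space of bounded right-continuous functions on $\R$ with
the supremum norm.

\begin{Definition}\label{def:adm}
A function $f\colon\cF\times\Omega\to\B$ is \emph{admissible} if it has the
following properties.
\begin{itemize}
\item[(i)] $f(\Lambda z,\omega)=f(\Lambda,\tau_z\omega)$.
\item[(ii)] $f(\Lambda,\omega)$ depends on $\omega$ only through
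 $\omega_\Lambda$. We also write it as $f_\Lambda(\omega_\Lambda)$.
\item[(iii)] If $\Lambda$ is the disjoint union of $Q_1,\dots,Q_k\in\cF$, then
 \[
  \Bigl\|f(\Lambda,\omega)-\sum_if(Q_i,\omega)\Bigr\|\le\sum_ib(Q_i).
 \]
 Here $b\colon\cF\to[0,\infty)$ is translation invariant,
 $b(\Lambda)\le D_0|\Lambda|$ for some $D_0$, and $b(\Lambda)/|\Lambda|\to0$
 along growing cubes (lattice case) or along every F\o lner sequence (group
 case).
\item[(iv)] $\|f(\Lambda,\omega)\|\le K|\Lambda|$ for some constant $K$.
\item[(v)] The maps $\omega\mapsto f(\Lambda,\omega)(E)$, for $\Lambda\in\cF$
 and $E\in\R$, are all isotone or all antitone.
\end{itemize}
A real-valued function with (i)--(iv) is called a \emph{scalar function}.
\end{Definition}

On the lattice this is the class of \cite{SSV17}. There the direction of
monotonicity may depend on the site, but by (i) it can be chosen constant. Their
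boundedness condition is equivalent to (iv) by \cite[Remark~2.4]{SSV17}. Since
$f$ can be replaced by $-f$, we always assume the isotone case of (v) in proofs.
Given a limit $f^*$, we write
\[
 \Delta_n(f,\omega):=\Bigl\|\frac{f(\Lambda_n,\omega)}{|\Lambda_n|}-f^*\Bigr\|.
\]
``Almost surely'' means on a measurable set of full measure.

\begin{Theorem}\label{thm:range}
Let $\PP$ satisfy \textup{(M1)}. In the lattice case and in the group case, the
following are equivalent.
\begin{itemize}
\item[(a)] $\PP$ is ergodic and satisfies \textup{(W)}.
\item[(b)] For every admissible $f$ there is $f^*\in\B$ with
 $\Delta_n(f,\omega)\to0$ almost surely.
\item[(c)] Statement \textup{(b)} holds with one set of full measure for all
 $f$, and for each $\omega$ in this set the convergence is uniform over all $f$
 with the same $K$ and $b$.
\end{itemize}
\end{Theorem}

For the rate we consider the lattice case. Let $\cV_{K,D}$ be the class of
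admissible functions with constant $K$ and $b(\Lambda)=D|\partial\Lambda|$. Let
$\cU_{K,D}\supseteq\cV_{K,D}$ be the class in which we only require
$b(\Lambda)\le D|\partial\Lambda|$ for cubes and $b(\Lambda)\le2dD|\Lambda|$ in
general. Up to the choice of constants, $\cU_{K,D}$ is the class in the
quantitative result \cite[Theorem~2.8]{SSV17}.

We write $H$ for Shannon entropy, with natural logarithms. The entropy rate of a
stationary field $Y$ with $H(Y_0)<\infty$ is
$\bar H(Y)=\lim_nH(Y_{\Lambda_n})/n^d=\inf_nH(Y_{\Lambda_n})/n^d$. For $q\ge1$
put
\[
 h(q):=\begin{cases}
  \bar H(\omega)&\text{if $\mu$ is discrete with finite entropy,}\\[2pt]
  \int\log\min\{q,1/\mu\{x\}\}\,\mathrm d\mu(x)&\text{otherwise,}
 \end{cases}
\]
where $1/0=\infty$. For $n\ge3$ define
\[
 h_n:=h\bigl((\log n)^{1/d}\bigr),\qquad
 \ell_n:=\Bigl(\frac{d\log n}{h_n}\Bigr)^{1/d}.
\]

\begin{Theorem}\label{thm:rate}
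Let $\PP$ satisfy \textup{(M1)}, \Mp{} and \textup{(M3)}, and assume that $\mu$
is not a point mass. Let $K>2dD>0$. Then almost surely
\begin{equation}\label{eq:rate}
 \lim_{n\to\infty}\ \ell_n\sup_{f\in\cV_{K,D}}\Delta_n(f,\omega)=4dD.
\end{equation}
There is one $f\in\cV_{K,D}$ with $\ell_n\Delta_n(f,\omega)\to4dD$ almost
surely. Moreover, $\sup_{f\in\cU_{K,D}}\Delta_n(f,\omega)$ is almost surely of
exact order $1/\ell_n$.
\end{Theorem}

\begin{Remark}
If $\mu$ has a continuous part of mass $\alpha>0$, then $h(q)\sim\alpha\log q$,
and the worst case error in $\cV_{K,D}$ is asymptotic to
\[
 4dD\Bigl(\frac{\alpha\log\log n}{d^2\log n}\Bigr)^{1/d}.
\]
For finite $\cA$, the theorem covers every non-degenerate measure allowed in
\cite{SSV17}. For $\cU_{K,D}$ we determine the order but not the constant.
\end{Remark}

Condition \Mp{} cannot be replaced by (M2).

\begin{Proposition}\label{prop:slow}
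For every sequence $\ve_n\to0$ there are a measure $\PP$ with $\cA=\Z$ which
satisfies \textup{(M1)--(M3)} with $r=1$, and a function $f\in\cV_{1,1/2}$, such
that $\Delta_n(f,\omega)\ge\ve_n$ for all large $n$ and all $\omega$.
\end{Proposition}

We use Hoeffding's inequality \cite{Ho} in the following form. If $X$ is a sum
of $N$ independent variables, each ranging in an interval of length $c$, then
\begin{equation}\label{eq:hoeffding}
 \PP(X-\E X\ge u)\le\exp\bigl(-2u^2/(Nc^2)\bigr)\qquad(u>0).
\end{equation}
By McDiarmid's inequality \cite{McD}, the same bound holds if $X$ is a function
of $N$ independent variables with oscillation at most $c$ in each of them.

\section{Illustration of the idea of proof}\label{sec:idea}

This section is informal and is not used later. Take i.i.d.\ colors from a
finite set, with entropy $H$. There are about $e^{Hm^d}$ typical patterns on
$\Lambda_m$, and $\Lambda_n$ supplies $n^d$ samples. The two numbers agree at
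$m=\ell_n$.

If $m$ is slightly below $\ell_n$, the empirical law of the patterns is very
close to the true law. We pass from $f(\Lambda_n,\omega)/n^d$ to an average over
cubes of side $m$, and from its expectation to $f^*$. Each step costs
$b(\Lambda_m)/m^d=2dD/m$, which gives the upper bound $4dD/\ell_n$.

For the lower bound we use the observed coloring as a template. We measure how
cheaply a coloring can be assembled from translated pieces of the template,
paying $4D$ for each edge between two pieces. After centering, this price is
compatible with the boundary term $D|\partial\Lambda|$. The observed coloring
costs nothing. A fresh coloring needs pieces of volume at most about $\ell_n^d$.
By the isoperimetric inequality it then has at least about $d/\ell_n$ cut edges
per site, so it costs $4dD/\ell_n$ per site.

\section{Approximation via the empirical measure}\label{sec:geom}

A \emph{tiling scheme} consists of finitely many shapes $S_j\in\cF$, each
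containing the identity, and a random partition of $G$ into tiles $S_jz$. We
require that the tile with label $(j,z)$ is present with a probability $p_j$
which does not depend on $z$. The identity lies in exactly one tile, so
$\sum_jp_j|S_j|=1$.

There is a sequence of tiling schemes along which
\begin{equation}\label{eq:schemes}
 \sum_jp_jb(S_j)\to0\qquad\text{for every $b$ as in (iii).}
\end{equation}
On the lattice, take a uniformly shifted periodic tiling by $\Lambda_m$, for
which $p_1=m^{-d}$. In the group case we use the following theorem of
\cite{DHZ}: for all $\Phi\in\cF$ and $\ve>0$, the group $G$ can be partitioned
into right translates of finitely many shapes $S$ with
$|\Phi S\triangle S|\le\ve|S|$. The labeled partitions with these shapes form a
non-empty compact $G$-space, which carries an invariant probability measure by
amenability. This is a tiling scheme. As $\Phi\uparrow G$ and $\ve\downarrow0$,
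the shapes form a F\o lner sequence, and \eqref{eq:schemes} follows.

For $S\in\cF$ we set
\[
 L_n^{S,\omega}:=\frac1{|\Lambda_n|}\sum_{z\in\Lambda_n}
 \delta_{(\tau_z\omega)_S},\qquad
 \langle g,L\rangle:=\int g\,\mathrm dL.
\]

\begin{Lemma}\label{lem:geom}
Fix a tiling scheme. There are numbers $\gamma_n\to0$ such that for every $f$
with \textup{(i)--(iv)} and every $\omega$,
\[
 \Bigl\|\frac{f(\Lambda_n,\omega)}{|\Lambda_n|}
  -\sum_jp_j\langle f_{S_j},L_n^{S_j,\omega}\rangle\Bigr\|
 \le\sum_jp_jb(S_j)+(2K+D_0)\gamma_n.
\]
For the tiling of $\Z^d$ by $\Lambda_m$ we have $\gamma_n\le dm/n$.
\end{Lemma}

\begin{proof}
Let $I_j=\{z:S_jz\subseteq\Lambda_n\}\subseteq\Lambda_n$ and
$\gamma_n=\sum_jp_j|S_j|\,|\Lambda_n\setminus I_j|/|\Lambda_n|$. The F\o lner
property gives $\gamma_n\to0$, and for cubes $\gamma_n\le dm/n$. Let $R$ be the
part of $\Lambda_n$ which is not covered by tiles contained in $\Lambda_n$. Its
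expected size is $\gamma_n|\Lambda_n|$. Apply (iii) to the partition of
$\Lambda_n$ into these tiles and $R$, bound $f(R,\omega)$ by (iv), and average
over the tiling. This yields
\[
 \Bigl\|f(\Lambda_n,\omega)-\sum_jp_j\sum_{z\in I_j}f(S_j,\tau_z\omega)\Bigr\|
 \le|\Lambda_n|\sum_jp_jb(S_j)+(K+D_0)\gamma_n|\Lambda_n|.
\]
Extending the inner sums to $z\in\Lambda_n$ costs at most
$K\gamma_n|\Lambda_n|$.
\end{proof}

We recall the pointwise ergodic theorem \cite{Li}. If $\PP$ is ergodic and $g$
is bounded and measurable, then
$\langle g,L_n^{S,\omega}\rangle\to\langle g,\PP_S\rangle$ almost surely, in
both geometric settings.

\begin{Corollary}\label{cor:mean}
On the lattice, assume \textup{(M1)} and let $\chi$ be a measurable scalar
function. Then $\chi^*:=\lim_n\E\chi(\Lambda_n,\cdot)/n^d$ exists, and
\[
 |\chi^*-\E\chi(\Lambda_m,\cdot)/m^d|\le b(\Lambda_m)/m^d\qquad(m\in\N).
\]
If $\PP$ is ergodic, then $\chi(\Lambda_n,\omega)/n^d\to\chi^*$ almost surely.
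\end{Corollary}

\begin{proof}
Take expectations in Lemma~\ref{lem:geom}, with the tiling by $\Lambda_m$. Since
$b(\Lambda_m)/m^d\to0$, the normalized expectations form a Cauchy sequence, and
$n\to\infty$ gives the inequality. For the last claim, apply the ergodic theorem
in Lemma~\ref{lem:geom} and then let $m\to\infty$.
\end{proof}

\section{Multivariate Glivenko--Cantelli theory without independence}
\label{sec:GC}

We need a deterministic form of the theorem of DeHardt and Wright. In $\R^k$
write $x\ll y$ if $x_j<y_j$ for all $j$. A \emph{weak antichain} is a set
without points $x\ll y$. Its closure is again a weak antichain. A set $U$ is an
\emph{upper set} if $x\in U$ and $x\le y$ imply $y\in U$. We say that $U$
\emph{splits} a set $P$ if $P$ meets both $U$ and its complement. For a finite
Borel measure $\nu$ on $\R^k$, let $\nu^J$ denote its marginals, where
$\emptyset\ne J\subseteq\{1,\dots,k\}$.

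\begin{Lemma}\label{lem:weak}
If every $\nu^J$ vanishes on Borel antichains, then $\nu$ vanishes on closed
weak antichains.
\end{Lemma}

\begin{proof}
We use induction on $k$. For $k=1$ the two notions coincide. Let $k>1$ and let
$Z$ be a closed weak antichain. Let $\pi_j$ delete the $j$-th coordinate. For
rational $t$ put
\[
 Z_{j,t}:=\{\pi_jx: x,y\in Z,\ x\le y,\ x_j<t<y_j\}.
\]
This is a weak antichain. Indeed, if $(x,y)$ and $(x',y')$ are two such pairs
with $\pi_jx\ll\pi_jx'$, then $x\ll y'$, which is impossible. By induction, the
countably many sets $\pi_j^{-1}(\overline{Z_{j,t}})$ are $\nu$-null. Every point
of $Z$ below another point of $Z$ lies in one of them. Removing them from $Z$
leaves a Borel antichain, which is null as well.
\end{proof}

\begin{Proposition}\label{prop:partition}
Assume that every $(\nu^J)_{\mathrm c}$ vanishes on Borel antichains. Then for
each $\ve>0$ there is a finite Borel partition $\cP$ of $\R^k$ such that, for
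every upper set $U$, the cells split by $U$ have total $\nu$-measure at most
$\ve$.
\end{Proposition}

\begin{proof}
The hypothesis passes from $\nu$ to every smaller measure. The conclusion passes
to finite sums of measures by common refinement, and hence to countable sums of
finite total mass. At most countably many hyperplanes $\{x_j=a\}$ have positive
measure. So $\nu=\nu_0+\sum_{i\ge1}\nu_i$, where $\nu_0$ vanishes on all
hyperplanes $\{x_j=a\}$ and each other $\nu_i$ is concentrated on one of them.

For $i\ge1$ we use induction on $k$. The hyperplane is a copy of $\R^{k-1}$, on
which $\nu_i$ is dominated by a marginal of $\nu$. Traces of upper sets on it
are upper sets. We partition the hyperplane by the induction hypothesis and add
its complement as one cell. For $k=1$ the hyperplane is a point and cannot be
split.

It remains to treat $\nu_0$. Its marginals have no atoms, so
Lemma~\ref{lem:weak} applies to it. Choose a bounded cube $B$ with
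$\nu_0(\R^k\setminus B)\le\ve/2$. For an upper set $U\notin\{\emptyset,\R^k\}$
let
\[
 u_U(x):=\inf\{t\in\R:x+t\one\in U\},\qquad\one=(1,\dots,1).
\]
This function is finite and antitone, and $u_U(x+t\one)=u_U(x)-t$. Hence it is
$1$-Lipschitz in the maximum norm. If $U$ splits a cube of side $\delta$, then
$|u_U|\le\delta$ on that cube. Partitioning $B$ into small cubes, we see that it
suffices to find $\delta>0$ with $\nu_0(B\cap\{|u_U|\le\delta\})\le\ve/2$ for
all $U$.

Suppose that this fails for sets $U_i$ and numbers $\delta_i\to0$. Each
$u_{U_i}$ is small somewhere in $B$, so by the Arzel\`a--Ascoli theorem a
subsequence converges locally uniformly to a function $u$. Then
$\nu_0\{|u|\le\delta\}\ge\ve/2$ for all $\delta>0$, and thus
$\nu_0\{u=0\}\ge\ve/2$. But $u$ is antitone with $u(x+t\one)=u(x)-t$, so
$\{u=0\}$ is a closed weak antichain. This contradicts Lemma~\ref{lem:weak}.
\end{proof}

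\section{Almost additivity and limits, Proof of Theorem~\ref{thm:range}}
\label{sec:range}

Clearly (c) implies (b).

\begin{proof}[Proof that \textup{(a)} implies \textup{(c)}]
For $S\in\cF$ and rational $\ve>0$, apply Proposition~\ref{prop:partition} to
$\PP_S$. Let $\cP_{S,\ve}$ be the partition induced on $\cA^S$. By the ergodic
theorem, there is a set $\tilde\Omega$ of full measure on which
$L_n^{S,\omega}(P)\to\PP_S(P)$ for all $S$, all $\ve$ and all
$P\in\cP_{S,\ve}$.

Let $g\colon\cA^S\to[-R,R]$ be isotone. If $\inf_Pg<t<\sup_Pg$, then $P$ is
split by the upper set generated by $\{g>t\}$. Integration over $t$ gives
$\sum_P\PP_S(P)(\sup_Pg-\inf_Pg)\le2R\ve$. With
$c_S(g):=\sum_P\PP_S(P)\sup_Pg$ we conclude that
\[
 |\langle g,L_n^{S,\omega}\rangle-c_S(g)|
 \le2R\ve+R\sum_{P\in\cP_{S,\ve}}|L_n^{S,\omega}(P)-\PP_S(P)|.
\]
Fix a tiling scheme and put $c_f(E):=\sum_jp_jc_{S_j}(f_{S_j}(\cdot)(E))$. We
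apply the last estimate with $R=K|S_j|$. Together with Lemma~\ref{lem:geom} it
gives, for $\omega\in\tilde\Omega$,
\[
 \limsup_{n\to\infty}\ \sup_f
 \Bigl\|\frac{f(\Lambda_n,\omega)}{|\Lambda_n|}-c_f\Bigr\|
 \le\sum_jp_jb(S_j)+2K\ve.
\]
The supremum runs over all admissible $f$ with given $K$ and $b$. By
\eqref{eq:schemes} the right hand side can be made arbitrarily small. Hence
$f(\Lambda_n,\omega)/|\Lambda_n|$ is a Cauchy sequence in $\B$, uniformly in
$f$. Its limit does not depend on $\omega\in\tilde\Omega$, because $c_f$ does
not.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Let $S\in\cF$ contain the identity, and let
$g_0,g_1,\dots\colon\R^S\to[0,1]$ be isotone Borel functions. Put
$f(\Lambda,\omega)(E)=0$ for $E<0$ and
\begin{equation}\label{eq:local}
 f(\Lambda,\omega)(E):=\sum_{z:\,Sz\subseteq\Lambda}
 g_{\lfloor E\rfloor}\bigl((\tau_z\omega)_S\bigr)\qquad(E\ge0).
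\end{equation}
This function is admissible, with $b(\Lambda)$ the number of $z$ for which $Sz$
meets both $\Lambda$ and its complement.

Let $A$ be an invariant event. Integrating
$f(\Lambda_n,\omega)(j)/|\Lambda_n|$ over $A$ and using (b), we obtain
$\E[\one_Ag_j(\omega_S)]=\PP(A)f^*(j)$. The choice $A=\Omega$ shows
$f^*(j)=\E g_j(\omega_S)$. Taking for $g_j$ indicators of upper orthants, we see
that $A$ is independent of every $\omega_S$. So $\PP(A)\in\{0,1\}$, and $\PP$ is
ergodic.

Now suppose that (W) fails for $\nu=\PP_S$. By (M1) we may assume that $S$
contains the identity. By inner regularity there is a compact antichain
$\Upsilon$ with $\alpha:=\nu_{\mathrm c}(\Upsilon)>0$. The points of $\Upsilon$
are minimal in the closed upper set $U=\Upsilon+[0,\infty)^S$. Let
$B_0=\emptyset,B_1,\dots$ list the finite unions of open boxes with rational
corners. Then the indicator $g_j$ of $U\setminus(\Upsilon\cap B_j)$ is isotone.
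Define $f$ by \eqref{eq:local}.

Given $n$ and $\omega$, let $X$ be the finite set of patterns
$(\tau_z\omega)_S$ with $Sz\subseteq\Lambda_n$. Since
$\nu(\Upsilon\cap X)\le\nu(\Upsilon)-\alpha$, there is $j=j(n,\omega)$ with
$X\subseteq B_j$ and
\[
 f^*(0)-f^*(j)=\nu(\Upsilon\cap B_j)\le\nu(\Upsilon)-\alpha/2.
\]
On the other hand, $f(\Lambda_n,\omega)(0)-f(\Lambda_n,\omega)(j)$ counts all
$z$ with $Sz\subseteq\Lambda_n$ and $(\tau_z\omega)_S\in\Upsilon$. Divided by
$|\Lambda_n|$, this tends to $\nu(\Upsilon)$ almost surely. Therefore
$\liminf_n\Delta_n(f,\omega)\ge\alpha/4$ almost surely, which contradicts (b).
\end{proof}

\section{Entropy and the upper bound}\label{sec:upper}

In this section and the next we assume the hypotheses of
Theorem~\ref{thm:rate}. The limits $f^*$ exist by Remark~\ref{rem:conditions}
and Theorem~\ref{thm:range}.

Let $Y_z$ be a fixed function of $\omega_z$ with finite entropy. The translates
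of $\Lambda_s$ by $(s+r)\Z^d$ carry independent patterns, so
\begin{equation}\label{eq:blockentropy}
 H(Y_{\Lambda_s})\le(s+r)^d\bar H(Y).
\end{equation}
In particular, $h$ is a positive constant in the first case of its definition.
In the second case $h(q)\to\infty$ and $h(q)\le\log q$. Hence
$\log\ell_n\sim d^{-1}\log\log n$. Moreover, $h$ is nondecreasing and
$h(q^\alpha)\ge\alpha h(q)$ for $0<\alpha\le1$. Consequently
\begin{equation}\label{eq:slow}
 \log q_n\sim\log\ell_n\quad\Longrightarrow\quad h(q_n)\sim h_n.
\end{equation}

\subsection{Quantization of the colors}
Put $F(x):=\mu((-\infty,x))+\mu\{x\}/2$. For $q\in\N$ and $v\in[0,1)$ define
\[
 Y_z=Y_z^{q,v}:=\lfloor qF(\omega_z)+v\rfloor\in\{0,\dots,q\}.
\]
The level sets of $\lfloor qF+v\rfloor$ are intervals, which we call
\emph{cells}. For $x<x'$ we have
$F(x')-F(x)=\mu((x,x'))+(\mu\{x\}+\mu\{x'\})/2$, and this is less than $1/q$
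within a cell. Therefore each atom of mass at least $2/q$ is a cell by itself,
and every other cell has mass at most $3/q$.

\begin{Lemma}\label{lem:entropy}
As $q\to\infty$, we have $\bar H(Y^{q,v})=(1+o(1))h(q)$, uniformly in $v$.
\end{Lemma}

\begin{proof}
If $\mu$ is discrete with finite entropy, then
\[
 0\le\bar H(\omega)-\bar H(Y)\le H(\omega_0\mid Y_0)
 \le\sum_{0<\mu\{x\}<2/q}\mu\{x\}\log\frac1{\mu\{x\}}\longrightarrow0.
\]
Otherwise $h(q)\to\infty$, and it suffices to bound $|\bar H(Y)-h(q)|$. From
$\PP_\Lambda\le C^{|\Lambda|}\mu^{\otimes\Lambda}$ we get
$H(Y_0)-\log C\le\bar H(Y)\le H(Y_0)$. With $I(x)$ the cell of $x$,
\[
 H(Y_0)-h(q)=\int\log\frac{\max\{\mu\{x\},1/q\}}{\mu(I(x))}\,\mathrm d\mu(x).
\]
The fraction is at least $1/3$, and its integral is at most $1+(q+1)/q\le3$.
Using Jensen's inequality we obtain $|H(Y_0)-h(q)|\le\log3$.
\end{proof}

\begin{Lemma}\label{lem:typical}
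Let $\delta>0$. For all sufficiently large $q$, all $v$, and all $m$ with
$m^{1/4}\ge\log(q+1)$, there is $T\subseteq\{0,\dots,q\}^{\Lambda_m}$ with
\[
 \log|T|\le(1+\delta)\bar H(Y)m^d,\qquad
 \PP(Y_{\Lambda_m}\notin T)\le\exp(-m^{1/4}).
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:entropy} there is $h_0>0$ with $\bar H:=\bar H(Y)\ge h_0$ for
large $q$. By \eqref{eq:blockentropy} we can fix $s>r$, independently of $q$ and
$v$, with $H(Y_{\Lambda_s})+\log2\le(1+\delta/3)\bar Hs^d$. For a pattern $y$ on
$\Lambda_s$ let
\[
 w(y):=\tfrac12\max\{\PP(Y_{\Lambda_s}=y),(q+1)^{-s^d}\}.
\]
Then $\sum_yw(y)\le1$. The variable $-\log w(Y_{\Lambda_s})$ has mean at most
$(1+\delta/3)\bar Hs^d$ and ranges in an interval of length $s^dm^{1/4}$.

Split $\Lambda_m$ into a grid of $\lfloor m/s\rfloor^d$ translates of
$\Lambda_s$ and at most $dsm^{d-1}$ further sites. Let $T$ consist of the
patterns for which the sum of $-\log w$ over these translates is at most
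$(1+2\delta/3)\bar Hm^d$. Since $\sum_yw(y)\le1$,
\[
 \log|T|\le(1+2\delta/3)\bar Hm^d+dsm^{d-1}\log(q+1)\le(1+\delta)\bar Hm^d
\]
for large $m$. Sort the translates into $2^d$ classes by the parities of their
grid positions. Within each class the patterns are independent. If
$Y_{\Lambda_m}\notin T$, then the sum over some class exceeds its mean by
$2^{-d}\delta h_0m^d/3$. By \eqref{eq:hoeffding} this has probability at most
$2^d\exp(-cm^{d-1/2})$, with $c>0$ independent of $q,v,m$. The claim follows,
since $m$ is large when $q$ is.
\end{proof}

\subsection{The cost of quantization}
Let $\phi$ be a scalar function with $b=D|\partial\,\cdot\,|$. Suppose that
$\omega$ and $\omega'$ agree on $\Lambda\setminus S$, where
$S\subseteq\Lambda$. We apply (iii) to $\Lambda\setminus S$ and $S$, and use
$|\partial S|\le2d|S|$ and
$|\partial(\Lambda\setminus S)|\le|\partial\Lambda|+2d|S|$. This gives
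\begin{equation}\label{eq:lip}
 |\phi(\Lambda,\omega)-\phi(\Lambda,\omega')|\le2D|\partial\Lambda|+M|S|,
 \qquad M:=2K+8dD.
\end{equation}

Now let $f\in\cU_{K,D}$, $E\in\R$ and $\phi=f(\cdot,\cdot)(E)$. Define
$\phi^+(\Lambda,\omega)$ and $\phi^-(\Lambda,\omega)$ as the supremum and the
infimum of $\phi(\Lambda,\omega')$ over all $\omega'$ with
$Y(\omega')=Y(\omega)$. These are functions of $Y_\Lambda$, so they are
measurable. The colors in disjoint sets can be optimized separately. Hence
$\phi^\pm$ are scalar functions with the same $K$ and $b$ as $\phi$. By
Corollary~\ref{cor:mean},
\begin{equation}\label{eq:sandwich}
 \phi^-\le\phi\le\phi^+,\qquad(\phi^-)^*\le f^*(E)\le(\phi^+)^*.
\end{equation}
Put $\beta_q(f):=\sup_E\bigl((\phi^+)^*-(\phi^-)^*\bigr)$.

\begin{Lemma}\label{lem:gap}
For $f\in\cU_{K,D}$ and $m\in\N$ we have $\beta_q(f)\le4dD/m+6CKm^d/q$. For
$f\in\cV_{K,D}$ we have $\beta_q(f)\le3CM/q$.
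\end{Lemma}

\begin{proof}
In each cell $I$ which meets $\cA$, choose colors $a_I^-\le a_I^+$. Let
$\mathcal X$ be the finite set of chosen colors, and let $X_z^\pm:=a_I^\pm$ if
$\omega_z\in I$. Let $g\colon\mathcal X^\Lambda\to\R$ be isotone, with
oscillation at most $R$ in each coordinate. We claim that
\begin{equation}\label{eq:telescope}
 \E[g(X^+_\Lambda)-g(X^-_\Lambda)]\le3CR|\Lambda|/q.
\end{equation}
To see this, switch from $X^-$ to $X^+$ one site $z$ at a time, and condition on
the colors of all other sites. The increments of $g$ from $a_I^-$ to $a_I^+$ are
nonnegative and sum over $I$ to at most $R$. They vanish if $I$ is a single
point. Every other cell has conditional probability at most $3C/q$ by \Mp. This
proves \eqref{eq:telescope}.

We will let $a_I^+$ increase and $a_I^-$ decrease along sequences such that
$[a_I^-,a_I^+]$ eventually contains any given point of $I\cap\cA$. By
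monotonicity, $\phi_\Lambda(X^\pm_\Lambda)$ then converges to
$\phi^\pm(\Lambda,\omega)$. With $g=\phi_\Lambda$ and $R=2K|\Lambda|$ we obtain
\[
 \E[\phi^+(\Lambda,\cdot)-\phi^-(\Lambda,\cdot)]\le6CK|\Lambda|^2/q.
\]
For $\Lambda=\Lambda_m$, this and Corollary~\ref{cor:mean} prove the first
bound.

For $f\in\cV_{K,D}$ we use instead
\[
 g(x):=\max_{x'\in\mathcal X^\Lambda}
 \bigl(\phi_\Lambda(x')-M|\{z:x'_z>x_z\}|\bigr).
\]
This function is isotone and has oscillation at most $M$ in each coordinate.
The choice $x'=x$ shows $g\ge\phi_\Lambda$. Applying \eqref{eq:lip} to $x'$ and
the coordinatewise minimum of $x$ and $x'$, and then monotonicity, we find
$g\le\phi_\Lambda+2D|\partial\Lambda|$. So \eqref{eq:telescope} gives, in the
same limit as before,
\[
 \E[\phi^+(\Lambda,\cdot)-\phi^-(\Lambda,\cdot)]
 \le3CM|\Lambda|/q+2D|\partial\Lambda|.
\]
Take $\Lambda=\Lambda_N$, divide by $N^d$ and let $N\to\infty$.
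\end{proof}

\subsection{The error estimate}

\begin{Proposition}\label{prop:upper}
Let $m>r$, $n\ge2m$, $u>0$ and $T\subseteq\{0,\dots,q\}^{\Lambda_m}$. Outside an
event of probability at most
$(2m)^d\,2^{|T|}\exp(-2u^2\lfloor n/(2m)\rfloor^d)$, all $f\in\cU_{K,D}$ satisfy
\[
 \Delta_n(f,\omega)\le\frac{4dD}m+\frac{2d(K+dD)m}n
 +2K\bigl(\PP(Y_{\Lambda_m}\notin T)+u\bigr)+\beta_q(f).
\]
\end{Proposition}

\begin{proof}
Let $\nu$ be the law of $Y_{\Lambda_m}$, and let $L$ be the image of
$L_n^{\Lambda_m,\omega}$ under the quantization. Split $\Lambda_n$ into its
$(2m)^d$ residue classes modulo $2m\Z^d$. This writes $L$ as a convex
combination of empirical measures, each formed from at least
$\lfloor n/(2m)\rfloor^d$ independent samples of $\nu$. By \eqref{eq:hoeffding}
and a union bound, $\nu(B)-L(B)\le u$ for all $B\subseteq T$, outside an event
of the stated probability. Then the total variation distance
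$\max_B(\nu(B)-L(B))$ is at most $\nu(T^c)+u$. Thus, for $\chi=\phi^\pm$,
\[
 |\langle\chi_{\Lambda_m},L_n^{\Lambda_m,\omega}\rangle
 -\E\chi(\Lambda_m,\cdot)|\le2Km^d(\nu(T^c)+u).
\]
We combine this with Lemma~\ref{lem:geom} and Corollary~\ref{cor:mean}, using
$b(\Lambda_m)/m^d\le2dD/m$ and $D_0=2dD$. It follows that
$|\chi(\Lambda_n,\omega)/n^d-\chi^*|$ is bounded by the first three terms of the
claim. Now apply \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
Fix $\delta\in(0,1)$ and choose
\[
 m=\lfloor(1-\delta)^{1/d}\ell_n\rfloor,\qquad q=\lceil\ell_n\log\ell_n\rceil,
 \qquad v=0,\qquad u=n^{-d\delta^2/8}.
\]
Take $T$ from Lemma~\ref{lem:typical}. By Lemma~\ref{lem:entropy} and
\eqref{eq:slow}, $\log|T|\le(1-\delta^2+o(1))\,d\log n$. Hence
$|T|\le n^{d(1-\delta^2/2)}$ for large $n$, whereas
$u^2\lfloor n/(2m)\rfloor^d=n^{d(1-\delta^2/4)+o(1)}$. So the exceptional
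probabilities in Proposition~\ref{prop:upper} are summable in $n$. By
Lemmas~\ref{lem:typical} and~\ref{lem:gap}, all terms of its bound except the
first are $o(1/\ell_n)$, uniformly on $\cV_{K,D}$. The Borel--Cantelli lemma
yields
\[
 \limsup_{n\to\infty}\ \ell_n\sup_{f\in\cV_{K,D}}\Delta_n(f,\omega)
 \le4dD(1-\delta)^{-1/d}\quad\text{almost surely.}
\]
Now let $\delta\to0$ along a sequence.

For $\cU_{K,D}$ take $q=\lceil\ell_n^{d+2}\rceil$ and
$m=\lfloor((1-\delta)/(d+2))^{1/d}\ell_n\rfloor$. Since
$h(q)\le(d+2+o(1))h_n$, the bound on $|T|$ is unchanged. The first part of
Lemma~\ref{lem:gap} gives $\beta_q(f)=O(1/\ell_n)$ uniformly in $f$. So the
error is $O(1/\ell_n)$ almost surely.
\end{proof}

\section{Pattern matching and the lower bound}\label{sec:lower}

Put $\kappa:=(K-2dD)/2>0$. An \emph{$n$-template} is a map
$\eta\colon(\Z/n\Z)^d\to\mathbb Q\cap[0,1]$. For a labeling
$\sigma\colon\Lambda\to(\Z/n\Z)^d$, let $\Gamma(\sigma)$ be the set of edges
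inside $\Lambda$ whose endpoints have different labels. Define
\begin{align*}
 \psi_\eta(\Lambda,\omega)&:=\min_\sigma\Bigl(
  \kappa\sum_{z\in\Lambda}|F(\omega_z)-\eta(z+\sigma_z)|
  +4D|\Gamma(\sigma)|\Bigr),\\
 \phi_\eta(\Lambda,\omega)&:=\psi_\eta(\Lambda,\omega)
  +\kappa\sum_{z\in\Lambda}F(\omega_z)+D|\partial\Lambda|.
\end{align*}

\begin{Lemma}\label{lem:template}
Both $\psi_\eta$ and $\phi_\eta$ are measurable scalar functions. The function
$\phi_\eta$ is isotone, with constant $K$ and $b(\Lambda)=D|\partial\Lambda|$.
\end{Lemma}

\begin{proof}
Measurability and (ii) are clear. A translation can be absorbed into $\sigma$,
which gives (i). A constant labeling shows $0\le\psi_\eta\le\kappa|\Lambda|$, so
$0\le\phi_\eta\le K|\Lambda|$. The map $a\mapsto|a-a'|+a$ is nondecreasing for
every $a'$. Thus $\phi_\eta$ is a minimum of isotone functions.

Let $\Lambda$ be the disjoint union of sets $Q_i$, and let $c$ be the number of
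edges joining different $Q_i$. Restricting and gluing labelings gives
\[
 0\le\psi_\eta(\Lambda,\omega)-\sum_i\psi_\eta(Q_i,\omega)\le4Dc.
\]
Since $\sum_i|\partial Q_i|=|\partial\Lambda|+2c$, this proves (iii) for
$\psi_\eta$. The corresponding difference for $\phi_\eta$ lies in $[-2Dc,2Dc]$,
and $2Dc\le D\sum_i|\partial Q_i|$.
\end{proof}

\begin{Proposition}\label{prop:lower}
Let $\ve\in(0,1)$. For all large $n$ and all $n$-templates $\eta$,
\[
 \psi_\eta^*\ge\frac{1-\ve}{(1+\ve)^{1/d}}\cdot\frac{4dD}{\ell_n}.
\]
\end{Proposition}

\begin{proof}
Write $\ell=\ell_n$ and choose
\[
 \delta=\ve^2/4,\qquad q=\lfloor\ell/(\log\ell)^{4d+1}\rfloor,\qquad
 m=\lceil\log(q+1)\rceil^4.
\]
Then $m\to\infty$ and $m^dq/\ell\to0$ as $n\to\infty$. Below, $o(1)$ refers to
$n\to\infty$ and is uniform in $\eta$ and in the parameters $N$ and $v$.

We may assume $\psi_\eta^*<4dD/\ell$. Let $N$ be a multiple of $m$, so large
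that $\E\psi_\eta(\Lambda_N,\cdot)\le4dDN^d/\ell$. Let $\sigma$ be the first
minimizer on $\Lambda_N$ in some fixed enumeration, and put
$\Gamma=\Gamma(\sigma)$. Then
\begin{equation}\label{eq:cut}
 \E|\Gamma|\le dN^d/\ell.
\end{equation}
If $v$ is uniform in $[0,1)$, then
$\lfloor qa+v\rfloor\ne\lfloor qa'+v\rfloor$ has probability at most $q|a-a'|$.
Hence there is a deterministic $v$ such that, with $Y=Y^{q,v}$,
\begin{equation}\label{eq:mismatch}
 B:=\{z\in\Lambda_N:Y_z\ne\lfloor q\eta(z+\sigma_z)+v\rfloor\}
 \quad\text{satisfies}\quad\E|B|\le\frac{4dDq}{\kappa\ell}N^d.
\end{equation}
Take $T$ from Lemma~\ref{lem:typical}, so that
$\PP(Y_{\Lambda_m}\notin T)\le1/(q+1)$. By Lemma~\ref{lem:entropy} and
\eqref{eq:slow}, $\bar H(Y)=(1+o(1))h_n$.

Deleting the edges in $\Gamma$ splits $\Lambda_N$ into connected components, on
each of which $\sigma$ is constant. Call a component \emph{large} if it has at
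least $V:=(1+\ve)\ell^d$ sites. Let $\Theta$ be the union of the large
components, and let $\theta:=\E|\Theta|/N^d$.

\emph{Step 1: $\theta\le\ve$ for large $n$.}
Tile $\Lambda_N$ by translates of $\Lambda_m$, called blocks. A block has type~1
if it is contained in $\Theta\setminus B$. Any other block has type~2 if its
$Y$-pattern lies in $T$, and type~3 otherwise. A block which is not of type~1 is
disjoint from $\Theta$, or contains an edge of $\Gamma$, or meets $B$. By
\eqref{eq:cut} and \eqref{eq:mismatch}, the expected number of such blocks is at
most
\[
 (1-\theta)(N/m)^d+\E|\Gamma|+\E|B|=(1-\theta+o(1))(N/m)^d.
\]
The pattern $Y_{\Lambda_N}$ is determined by the following four data. We bound
the entropy of each, conditionally on the preceding ones.
\begin{enumerate}
\item The set $\Gamma$. There are at most $dN^d$ edges. Let $H_2$ be the binary
 entropy function. By subadditivity, concavity and \eqref{eq:cut}, the entropy
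 is at most $dN^dH_2(1/\ell)=o(1)N^d$.
\item The labels of the large components. There are at most $|\Theta|/V$ of
 them, each with $n^d$ possible values. The entropy is at most
 $\theta N^d\,d\log n/V=\theta N^dh_n/(1+\ve)$.
\item The types of the blocks. The entropy is at most $(N/m)^d\log3=o(1)N^d$.
 At this point $Y$ is known on all blocks of type~1.
\item The patterns on the blocks of types 2 and~3. The entropy is at most
 \[
  (1-\theta+o(1))(1+\delta)\bar H(Y)N^d+\frac{\log(q+1)}{q+1}N^d.
 \]
\end{enumerate}
The sum of these bounds is at least $H(Y_{\Lambda_N})\ge\bar H(Y)N^d$. We divide
by $h_nN^d$ and recall that $h_n$ is bounded away from zero. This gives
\[
 1\le\frac\theta{1+\ve}+(1-\theta)(1+\delta)+o(1).
\]
Hence $\theta\ve/(1+\ve)\le\delta+o(1)$, and so $\theta\le\ve/2+o(1)$.

\emph{Step 2: the small components have a large boundary.}
Let $Q\subseteq\Z^d$ be finite, and let $\pi_j$ delete the $j$-th coordinate.
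The Loomis--Whitney inequality \cite{LW} states that
$|Q|^{d-1}\le\prod_j|\pi_jQ|$. Therefore
$|\partial Q|\ge2\sum_j|\pi_jQ|\ge2d|Q|^{1-1/d}$. Summing over the components
which are not large, we obtain
\[
 2|\Gamma|+|\partial\Lambda_N|\ge2dV^{-1/d}(N^d-|\Theta|).
\]
By Step~1,
\[
 \frac{\E\psi_\eta(\Lambda_N,\cdot)}{N^d}\ge\frac{4D\,\E|\Gamma|}{N^d}
 \ge4dD\Bigl(\frac{1-\ve}{V^{1/d}}-\frac1N\Bigr).
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}]
List the $n$-templates, for all $n$, as $\eta_0,\eta_1,\dots$. Put
$f(\Lambda,\omega)(E):=\phi_{\eta_{\lfloor E\rfloor}}(\Lambda,\omega)$ for
$E\ge0$, and $0$ for $E<0$. By Lemma~\ref{lem:template}, $f\in\cV_{K,D}$.

Given $n$ and $\omega$, choose an $n$-template with
$|\eta(z)-F(\omega_z)|\le1/n$ for all $z\in\Lambda_n$. The labeling $\sigma=0$
shows $\psi_\eta(\Lambda_n,\omega)\le\kappa n^{d-1}$. Since
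$\phi_\eta^*=\psi_\eta^*+\kappa\E F(\omega_0)$, we get
\[
 \Delta_n(f,\omega)\ge\psi_\eta^*-\frac{\kappa+2dD}n
 -\kappa\Bigl|\frac1{n^d}\sum_{z\in\Lambda_n}F(\omega_z)-\E F(\omega_0)\Bigr|.
\]
Apply \eqref{eq:hoeffding} on each residue class modulo $(r+1)\Z^d$. By the
Borel--Cantelli lemma, the last term is $O(n^{-1/3})$ almost surely.
Proposition~\ref{prop:lower} is uniform in $\eta$, so
$\liminf_n\ell_n\Delta_n(f,\omega)\ge4dD$ almost surely. Together with the upper
bounds and $\cV_{K,D}\subseteq\cU_{K,D}$, this proves all claims of
Theorem~\ref{thm:rate}.
\end{proof}

\section{Eigenvalue and cluster counting functions}\label{sec:counting}

The extremal function above oscillates in $E$. Counting functions are
nondecreasing in $E$, and this leads to polynomial rates. Neither (W) nor (v) is
needed. As in \cite{KSSV}, we discretize $E$ by quantiles. We then estimate the
fluctuations of $f(\Lambda_n,\omega)$ itself, which avoids the geometric error
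of a single intermediate scale. The use of bounded differences for spectral
counts is familiar from random matrix theory, see \cite{GL}.

\begin{Theorem}\label{thm:df}
On the lattice, let $\cA$ be a Borel set and let $\PP$ satisfy \textup{(M1)} and
\textup{(M3)}. Let $f$ satisfy \textup{(i)--(iv)} with
$b(\Lambda)=D|\partial\Lambda|$. Assume that $f(\Lambda,\omega)(E)$ is
measurable in $\omega$ and nondecreasing in $E$. Put
$f^*=\lim_n\E f(\Lambda_n,\cdot)/n^d$, and let $n\ge2$ and $t\ge1$.
\begin{itemize}
\item[(a)] If $\PP$ is a product measure, then with probability at least
 $1-4ne^{-t}$,
 \[
  \Delta_n(f,\omega)\le\frac{2K+6dD}n+(2K+8dD)\sqrt{\frac t{2n^d}}.
 \]
\item[(b)] In general there is $c=c(d,r,K,D)$ such that with probability at
 least $1-cn^2e^{-t}$,
 \[
  \Delta_n(f,\omega)\le c\cdot\begin{cases}
   \sqrt{t/n}&\text{if }d=1,\\
   \sqrt t\,(\log n)/n&\text{if }d=2,\\
   t^{1/d}/n&\text{if }d\ge3.
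  \end{cases}
 \]
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\bar f=\E f(\Lambda_n,\cdot)/n^d$. Corollary~\ref{cor:mean} gives
$\|\bar f-f^*\|\le2dD/n$. The function $\bar f$ is nondecreasing and
right-continuous, with values in $[-K,K]$. So there are
$-\infty=E_0<\dots<E_k=\infty$ with $k\le n$ and
$\bar f(E_i-)-\bar f(E_{i-1})\le2K/n$, where values at $\pm\infty$ are limits.
By monotonicity in $E$,
\begin{equation}\label{eq:grid}
 \Delta_n(f,\omega)\le\frac{2K+2dD}n
 +\max_\phi\frac{|\phi(\Lambda_n,\omega)-\E\phi(\Lambda_n,\cdot)|}{n^d}.
\end{equation}
Here $\phi$ runs through the at most $2n$ functions $f(\cdot,\cdot)(E_{i-1})$
and $f(\cdot,\cdot)(E_i-)$. They are measurable scalar functions with the same
$K$ and $b$.

(a) For $x\in\cA^{\Lambda_n}$ let
$g(x):=\sup_{x'}\bigl(\phi_{\Lambda_n}(x')-M|\{z:x_z\ne x'_z\}|\bigr)$. The sets
$\{g>a\}$ are analytic, so $g$ is universally measurable. Its oscillation in
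each coordinate is at most $M$, and $0\le g-\phi_{\Lambda_n}\le4dDn^{d-1}$ by
\eqref{eq:lip}. McDiarmid's inequality shows that, with probability at least
$1-2e^{-t}$,
\[
 |\phi(\Lambda_n,\omega)-\E\phi(\Lambda_n,\cdot)|\le4dDn^{d-1}+M\sqrt{tn^d/2}.
\]
Now use a union bound in \eqref{eq:grid}.

(b) We let $c$ change from line to line, and we may assume $n\ge r+1$. Put
$s_j=n2^{-j}$, and let $J$ be the largest integer with $s_J\ge r+1$. For
$0\le j\le J$, products of the intervals $[is_j,(i+1)s_j)\cap\Z$ partition
$\Lambda_n$ into $2^{jd}$ boxes of level $j$. These partitions are nested. For a
box $Q$ of level $j<J$ let
\[
 X_Q:=\phi(Q,\omega)-\sum_{Q'}\phi(Q',\omega),
\]
where $Q'$ runs through the boxes of level $j+1$ in $Q$. At level $J$ let
$X_Q:=\phi(Q,\omega)$. Then $\phi(\Lambda_n,\omega)=\sum_QX_Q$. At level $j$ we
have $|X_Q|\le cs_j^{d-1}$. This follows from (iii) if $j<J$, and from (iv) and
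$s_J<2(r+1)$ if $j=J$.

The boxes of level $j$ fall into at most $2^d$ parity classes, within which the
$X_Q$ are independent. By \eqref{eq:hoeffding} and the trivial bound, with
probability at least $1-2^{d+1}e^{-t}$,
\[
 \Bigl|\sum_{Q\text{ of level }j}(X_Q-\E X_Q)\Bigr|
 \le cs_j^{d-1}\min\{2^{jd},\sqrt{t2^{jd}}\}
 =cn^{d-1}\min\{2^j,\sqrt t\,2^{j(1-d/2)}\}.
\]
The sum of the last minimum over $0\le j\le J$ is at most $c\sqrt{tn}$ for
$d=1$, and at most $c\sqrt t\log n$ for $d=2$. For $d\ge3$ it is at most
$ct^{1/d}$, as one sees by splitting the sum at $2^j=t^{1/d}$. A union bound
over $j$ and $\phi$ finishes the proof.
\end{proof}

Both examples of \cite[Sections~7 and~8]{SSV17} satisfy the hypotheses with
$K=1$. In a partition of $\Lambda$ into sets $Q_i$, at most
$\frac12\sum_i|\partial Q_i|$ edges are cut. Deleting an edge changes the number
of percolation clusters of size at most $E$ by at most two. So $D=1$ works for
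cluster counting functions. For the Anderson operator compressed to
$\ell^2(\Lambda)$, deleting an edge is a perturbation with one positive and one
negative eigenvalue. By interlacing, the number of eigenvalues in $(-\infty,E]$
changes by at most one. So $D=1/2$ works for eigenvalue counting functions, and
here $f^*$ is the integrated density of states.

\begin{Corollary}
Let $f$ be the eigenvalue counting function of the Anderson model on $\Z^d$ with
an arbitrary i.i.d.\ potential. For $n\ge2$ and $\alpha\in(0,1)$, with
probability at least $1-\alpha$,
\[
 \Delta_n(f,\omega)\le\frac{3d+2}n+(4d+2)\sqrt{\frac{\log(4n/\alpha)}{2n^d}}.
\]
\end{Corollary}

\begin{Remark}
The error bounds in \cite{KSSV} have order $n^{-1/4}$, $n^{-1/3}$ and $n^{-1/2}$
for $d=1$, $d=2$ and $d\ge3$. Under the same assumptions,
Theorem~\ref{thm:df}(b) with $t=4\log n$ gives $n^{-1/2}$ for $d=1$ and $n^{-1}$
for $d\ge2$, up to logarithmic factors. We do not claim that these factors are
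optimal. For product measures and $d\ge3$ they are absent. The order $1/n$
cannot be improved in the class of Theorem~\ref{thm:df}, as a small multiple of
$|\partial\Lambda|$ shows.
\end{Remark}

\appendix

\section{Examples of measures}\label{app}

\emph{Long range correlations.} A stationary Gaussian field on $\Z^d$ with a
non-zero, absolutely continuous spectral measure is mixing, and its marginals
are non-degenerate. So Theorem~\ref{thm:range} applies, however slowly the
correlations decay. One example is the Gaussian free field for $d\ge3$, which
violates (M3).

For the remaining examples, let $p$ be a probability measure on $(0,\infty)$,
and let $\xi_z$, $z\in\Z^d$, be i.i.d.\ with law $(\delta_0+p)/2$. With $e_1$
the first unit vector, put
\[
 \omega_z^\pm:=\begin{cases}\xi_z&\text{if }\xi_z\ne0,\\
 \pm\xi_{z-e_1}&\text{if }\xi_z=0.\end{cases}
\]
Both fields satisfy (M1), and (M3) with $r=1$.

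\emph{Singular marginals.} Let $p$ be uniform on $(0,1)$. The law of
$(\omega_0^+,\omega_{e_1}^+)$ has continuous mass on the diagonal, so $\omega^+$
violates (M2). It does satisfy (W). Indeed, condition on which of the relevant
$\xi_z$ vanish. Then $\omega_\Lambda^+$ is either zero, or it arises from a
uniform vector in some cube $(0,1)^k$ by repeating coordinates and inserting
zeros. Preimages of antichains under this map are antichains, and so they are
null.

In contrast, the law of $(\omega_0^-,\omega_{e_1}^-)$ has continuous mass on the
antichain $\{x+y=0\}$. By Theorem~\ref{thm:range}, conditions (M1) and (M3)
alone do not imply uniform convergence.

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Choose $n_1<n_2<\dots$ with $\ve_n\le2^{-i-4}$ for $n\ge n_i$. Choose disjoint
sets $A_1,A_2,\dots$ of positive integers with $|A_i|=2n_{i+1}^d$. Let $p$
spread the mass $2^{-i}$ evenly over $A_i$, and let $\PP$ be the law of
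$\omega^-$. It satisfies (M2) with counting measures.

Let $B_0=\emptyset,B_1,\dots$ list the finite sets of positive integers. Define
$f$ by \eqref{eq:local}, with $S=\{0,e_1\}$ and $g_j$ the indicator of the upper
set $\{x+y>0\}\cup\{(a,-a):a\in B_j\}$. Then $f\in\cV_{1,1/2}$ and
$f^*(j)-f^*(0)=p(B_j)/4$.

Let $n_i\le n<n_{i+1}$ and $\omega\in\Omega$. Let $B_j$ be the set of colors in
$A_i$ which do not occur in $\omega_{\Lambda_n}$. Then $p(B_j)\ge2^{-i-1}$ and
$f(\Lambda_n,\omega)(j)=f(\Lambda_n,\omega)(0)$. Hence
$\Delta_n(f,\omega)\ge p(B_j)/8\ge2^{-i-4}\ge\ve_n$.
\end{proof}

\end{document}
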